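\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\vsig}{{\bm\sigma}}
\newcommand{\barh}{\bar h}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[The entropy of optimal matchings on the line]{The entropy of optimal matchings on the line:\\ moments, exact law and finite-size corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
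We study the logarithm $S_N$ of the number of optimal matchings between $N$ white and $N$ black random points on a line, with linear cost. Caracciolo, Erba and Sportiello found that $S_N\approx\frac12N\log N+Ns$ for a Brownian functional $s$, computed two moments of $s$, and conjectured that every moment is a rational polynomial in Euler's constant and multiple zeta values. We prove this conjecture, with a bound on the weight and an explicit recursion. The third moment shows that the centered law for excursions is not symmetric, which answers a second question of theirs.

We then determine the density of $s$, through the spectrum of the Schr\"odinger operator with logarithmic potential, and both of its tails. Finally, we construct a coupling in which $S_N=\frac12N\log N+Ns+\frac12\ell\sqrt N\log N+\bigO(\sqrt N)$ in every $L^p$, where $\ell$ is a local time, and we show that the order of this remainder is optimal.
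\end{abstract}
\maketitle

\section{Introduction}

\noindent
In the Euclidean Assignment Problem on the line, $N$ white points have to be matched to $N$ black points so as to minimise the sum of the $\alpha$-th powers of the distances between partners. The nature of the solution depends on the exponent~\cite{McCann,BCS}:
\begin{itemize}
\item for $\alpha>1$ the points are matched in their natural order;
\item for $0<\alpha<1$ the links of an optimal matching do not cross;
\item for $\alpha=1$ the minimum is typically attained by a very large number $Z$ of matchings.
\end{itemize}
The last case was analysed by Caracciolo, Erba and Sportiello~\cite{CES}. Reading the colours from left to right gives a vector $\vsig\in\{\pm1\}^{2N}$, that is, a lattice path with positions $y_i=\sigma_1+\dots+\sigma_i$ and $y_0=y_{2N}=0$. The \emph{height} of step $i$ is $\barh_i=\max(|y_{i-1}|,|y_i|)$. A step is \emph{opening} if it increases $|y|$, and \emph{closing} otherwise; at each height there are equally many steps of the two kinds. By \cite[Lemma 1]{CES}, $Z$ is the product of the heights of the closing steps. Hence the entropy and its rescaled version are
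\begin{equation}\label{eq:S}
S_N=\log Z=\frac12\sum_{i=1}^{2N}\log\barh_i\,,\qquad
s_N=\frac{S_N-\frac12N\log N}{N}\,.
\end{equation}
As in \cite{CES}, the path is uniform in one of two sets, denoted generically by $\cT_N$ and of cardinality $T_N$:
\begin{description}
\item[Bridges (B)] all the $B_N=\binom{2N}{N}$ paths, as obtained from i.i.d.\ points. Here we set $\nu=1$.
\item[Excursions (E)] the $C_N=B_N/(N+1)$ paths with all $y_i\ge0$. Here we set $\nu=3$.
\end{description}
Let $X$ be $\sqrt2$ times a standard Brownian bridge, respectively excursion, on $[0,1]$. In both cases $|X|/\sqrt2$ is distributed as the norm of a standard Brownian bridge in $\R^\nu$. The main statement of \cite{CES} is that, in distribution,
\begin{equation}\label{eq:CES}
S_N=\tfrac12N\log N+Ns+\bigO(\log N)\,,\qquad s=\int_0^1\log|X_t|\,dt\,,
\end{equation}
together with the values of $\av{s}$ and $\av{s^2}$. The error term in \eqref{eq:CES} is not derived there: the estimates of \cite{CES} concern the first two moments of $s_N$, with errors $\bigO(N^{-1/2}\log N)$ and $\bigO(N^{-1/2}\log^2N)$.

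Much is known when the logarithm in $s$ is replaced by a positive integer power. The first power gives the Airy distribution~\cite{Louchard,Takacs}, and the moments for all such powers obey quadratic recursions~\cite{Richard,Janson}. The $p$-Airy laws of \cite{pAiry} deform the area in another direction, through the lengths of the horizontal slices of the path. These results do not cover $s$, and as far as we know the following questions have remained open:
\begin{enumerate}
\item is every moment of $s$ a rational polynomial in Euler's constant $\gamma_E$ and multiple zeta values, as conjectured in \cite{CES}?
\item is the centered law of $s$ symmetric for excursions, as the simulations of \cite{CES} seem to allow?
\item what is the law of $s$?
\item what is the true size of the remainder in \eqref{eq:CES}?
\end{enumerate}
We answer all four, for both ensembles.

\subsection{Summary of results}

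A multiple zeta value of weight $k_1+\dots+k_r$ is a sum $\sum_{n_1>\dots>n_r\ge1}n_1^{-k_1}\cdots n_r^{-k_r}$, with positive integers $k_i$ and $k_1\ge2$. Let $\fZ_k$ be the $\mathbb Q$-linear span of $1$ and of the multiple zeta values of weight at most $k$. Recall that $\fZ_j\fZ_k\subseteq\fZ_{j+k}$. In Section~\ref{sec:moments} we prove the conjecture in the following stronger form.

\begin{theorem}\label{thm:moments}
In both ensembles, and for every $k\ge1$,
\[
\av{\left(s+\tfrac{\gamma_E}{2}\right)^k}\in\fZ_k\,,
\]
and this number is produced by an explicit finite recursion. The third centered moments are
\begin{align*}
\av{(s-\av s)^3}_{\rm B}&=\frac{9}{20}\zeta(3)+\frac{\pi^2}{45}-\frac{11}{15}=0.02691\ldots,\\
\av{(s-\av s)^3}_{\rm E}&=9-\frac{\pi^2}{3}-\frac{19}{4}\zeta(3)=0.0003615\ldots
\end{align*}
In particular neither centered law is symmetric.
\end{theorem}

\noindent
The skewness for excursions is only about $0.027$, which explains why it is hard to see in simulations. We do not decide whether ordinary zeta values suffice for all $k$.

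In Section~\ref{sec:law} we find the law of $s$. Let $\varepsilon_0<\varepsilon_1\le\dots$ be the eigenvalues of $H=-\Delta+\log|x|$ on $L^2(\R^\nu)$, let $\phi_j$ be real, continuous, orthonormal eigenfunctions, and set $w_j=(4\pi)^{\nu/2}\phi_j(0)^2$.

\begin{theorem}\label{thm:law}
For $\re\lambda>0$,
\begin{equation}\label{eq:laplace}
\av{e^{-\lambda s}}=\lambda^{(\nu+\lambda)/2}\sum_{j\ge0}w_je^{-\lambda\varepsilon_j}\,.
\end{equation}
The variable $s$ has a density $\rho$, analytic in the strip $|\im x|<\pi/4$, and for real $x$
\begin{equation}\label{eq:density}
\rho(x)=\sum_{j\ge0}w_j\Psi(x-\varepsilon_j)\,,\qquad
\Psi(y)=\frac1\pi\int_0^\infty r^{(\nu-r)/2}e^{-ry}\sin\frac{\pi(r-\nu)}{2}\,dr\,.
\end{equation}
With $\Lambda=e^{2(\varepsilon_0-x)-1}$, the tails are
\begin{equation}\label{eq:tails}
\rho(x)\sim\frac{w_0}{\sqrt\pi}\,\Lambda^{(\nu+1)/2}e^{-\Lambda/2}\quad(x\to-\infty)\,,\qquad
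\log\PP(s>x)\sim-\frac{\pi e}{2}\,e^{2x}\quad(x\to+\infty)\,.
\end{equation}
\end{theorem}

In Section~\ref{sec:finite} we return to finite $N$. For bridges, let $\ell(x)$ be the continuous density of the occupation measure of $X$, and let $\ell=\ell(0)$. For excursions set $\ell=0$. We write $\|Y\|_p=\av{|Y|^p}^{1/p}$.

\begin{theorem}\label{thm:finite}
For each $N$ there is a coupling of a uniform $\vsig\in\cT_N$ with $X$ such that
\begin{equation}\label{eq:main}
S_N=\tfrac12N\log N+Ns+\tfrac12\ell\sqrt N\log N+R_N\,,\qquad \|R_N\|_p\le K_p\sqrt N
\end{equation}
for all $p\ge1$, with $K_p$ independent of $N$. The order $\sqrt N$ is optimal, since under any coupling
\begin{equation}\label{eq:meanR}
\av{R_N}_{\rm B}=\frac{2\log\pi-\gamma_E}{4}\sqrt{\pi N}+\bigO(\log N)\,,\qquad
\av{R_N}_{\rm E}=-\frac12\sqrt{\pi N}+\bigO(\log N)\,.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:rate}
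For every $p\ge1$, the Wasserstein distance $\mathcal W_p$ between the laws of $s_N$ and $s$ has exact order $N^{-1/2}\log N$ for bridges and $N^{-1/2}$ for excursions. For bridges, $\mathcal W_1=\frac{\sqrt\pi}{4}N^{-1/2}\log N+\bigO(N^{-1/2})$. In both ensembles, for every $k\ge1$,
\[
\av{s_N^k}=\av{s^k}+\frac{k\log N}{2\sqrt N}\av{\ell\,s^{k-1}}+\bigO(N^{-1/2})\,.
\]
\end{corollary}

\noindent
Thus the remainder $\bigO(\log N)$ in \eqref{eq:CES} cannot hold in $L^1$, whatever the coupling, and \eqref{eq:main} is its sharp replacement. The moment estimates of \cite{CES} agree with Corollary~\ref{cor:rate}.

The proofs build on several known ideas. The use of Kac's formula follows the theory of the Airy distribution~\cite{Louchard,Janson}, and the scaling property of the logarithmic potential is familiar from quarkonium physics~\cite{QR}. Integrating inside an algebra of polylogarithms is the method of \cite{RV,Brown}. Right tails of other excursion functionals were obtained by Gaussian arguments in \cite{FJ}. Our coupling combines Skorokhod's embedding with the growth procedure of Luczak and Winkler~\cite{LW}.

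Below, $K$ and $c$ are positive constants that may change from line to line. They may depend on $p$, but not on the size of the path.

\section{The integer moments of $s$}\label{sec:moments}

\subsection{Reduction to an iterated integral}

Set $V(x)=\log x+\gamma_E$ and $\xi=s+\gamma_E/2$. Let $\mathcal F$ be the space of continuous functions on $(0,\infty)$ that are bounded by $K(1+x)^m(1+|\log x|)^m$ for some $K$ and $m$. It is preserved by multiplication by $V$ or $|V|$, and by the operator
\[
Gf(x)=\int_0^\infty e^{-y}\big(e^{\min(x,y)}-1\big)f(y)\,dy\,.
\]
Define $f_1=V$, $f_{k+1}=V\cdot Gf_k$, and numbers $a_k,b_k$ by
\begin{equation}\label{eq:ab}
a_k=\int_0^\infty e^{-x}f_k(x)\,dx\,,\qquad
1+\sum_{k\ge1}b_kt^k=\Big(1-2\sum_{k\ge1}a_kt^k\Big)^{-1},
\end{equation}
the second relation being an identity of formal series.

Let $Y_n=\frac12(\gamma_E+\log(4\Gamma))$, where $\Gamma$ is a Gamma variable of parameter $n+\frac12$, independent of $X$. The cumulants of $Y_n$ are polygamma values at $n+\frac12$, namely
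\begin{equation}\label{eq:cumY}
\kappa_1=\sum_{i=1}^n\frac1{2i-1}\,,\qquad
\kappa_j=(-1)^j(j-1)!\Big[(1-2^{-j})\zeta(j)-\sum_{i=1}^n\frac1{(2i-1)^j}\Big]\quad(j\ge2)\,.
\end{equation}
In particular $\langle Y_n^j\rangle\in\fZ_j$.

\begin{proposition}\label{prop:kac}
All the moments of $s$ are finite, and for $k\ge1$
\begin{equation}\label{eq:kac}
C_{k-1}\av{(\xi+Y_{k-1})^k}_{\rm E}=a_k\,,\qquad B_k\av{(\xi+Y_k)^k}_{\rm B}=b_k\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $X^D_t=\sqrt D\,X_{t/D}$ be the process of duration $D$. We compute in two ways
\begin{equation}\label{eq:Jk}
\frac1{k!}\int_0^\infty\frac{e^{-D/4}\,dD}{\sqrt{4\pi}\,D^{\nu/2}}\av{\Big(\int_0^DV(|X^D_t|)\,dt\Big)^k}.
\end{equation}
The innermost integral equals $D\big(\xi+\frac12(\gamma_E+\log D)\big)$. Substituting $D=4\Gamma$ gives the left-hand sides of \eqref{eq:kac}, because $4^{k+1-\nu/2}\,\Gamma(k+1-\frac\nu2)/(k!\sqrt{4\pi})$ equals $C_{k-1}$ for $\nu=3$ and $B_k$ for $\nu=1$.

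Alternatively, expand the $k$-th power over $k$ ordered times, which cut $[0,D]$ into intervals of lengths $u_0,\dots,u_k$. Let $g_u(x)=(4\pi u)^{-1/2}e^{-x^2/4u}$. The joint density of $|X^D|$ at these times, divided by $\sqrt{4\pi}D^{\nu/2}$, is
\begin{align*}
&2g_{u_0}(x_1)\prod_{i=1}^{k-1}\big[g_{u_i}(x_i-x_{i+1})+g_{u_i}(x_i+x_{i+1})\big]\,g_{u_k}(x_k)&&\text{(B)},\\
&\frac{x_1}{u_0}g_{u_0}(x_1)\prod_{i=1}^{k-1}\big[g_{u_i}(x_i-x_{i+1})-g_{u_i}(x_i+x_{i+1})\big]\,\frac{x_k}{u_k}g_{u_k}(x_k)&&\text{(E)}.
\end{align*}
The integrals over the $u_i$ factorise, and
\[
\int_0^\infty e^{-u/4}g_u(x)\,du=\int_0^\infty e^{-u/4}\,\frac{|x|}{u}\,g_u(x)\,du=e^{-|x|/2}\qquad(x\neq0)\,.
\]
For excursions, \eqref{eq:Jk} therefore equals
\[
\int_{(0,\infty)^k}e^{-x_1/2}V(x_1)\,g(x_1,x_2)\,V(x_2)\cdots g(x_{k-1},x_k)\,V(x_k)\,e^{-x_k/2}\,dx\,,
\]
where $g(x,y)=e^{-|x-y|/2}-e^{-(x+y)/2}$. This is $a_k$, since $e^{x/2}g(x,y)e^{-y/2}$ is the kernel of $G$.

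For bridges there is an overall factor $2$, and $g(x,y)$ is replaced by $g(x,y)+2e^{-x/2}e^{-y/2}$. Expanding the product gives $\sum_r2^r\sum_{k_1+\dots+k_r=k}a_{k_1}\cdots a_{k_r}=b_k$.

The same computation with $|V|$ in place of $V$ has a finite result. This justifies Fubini's theorem and shows that the moments are finite.
\end{proof}

\subsection{A recursion on the unit interval}

For $f\in\mathcal F$ and $z>0$ let $\hat f(z)=z^{-1}\int_0^\infty e^{-x/z}f(x)\,dx$. This function is analytic on $(0,\infty)$, and in particular at $z=1$. Introduce the operator
\[
\cK F(z)=\int_0^1\frac{F(z)-F(zu)}{1-u}\,du\,.
\]

\begin{proposition}\label{prop:rec}
The functions $F_k=\hat f_k$ satisfy $a_k=F_k(1)$ and
\begin{equation}\label{eq:rec}
F_1=\log z\,,\qquad F_{k+1}=(\log z+\cK)\left[z\,\frac{a_k-zF_k(z)}{1-z}\right].
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
e^{-y}\int_0^\infty z^{-1}e^{-x/z}\big(e^{\min(x,y)}-1\big)\,dx=\frac{z}{1-z}\big(e^{-y}-e^{-y/z}\big)\,,
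\]
so that $\widehat{Gf}=z(\hat f(1)-z\hat f)/(1-z)$.

Next, apply $\cK$ to the function $z\mapsto z^{-1}e^{-x/z}$ and substitute $u=1/(1+v)$. The effect is to multiply the function by
\[
\int_0^\infty\Big(\frac1{1+v}-e^{-vx/z}\Big)\frac{dv}v=\log\frac xz+\gamma_E=V(x)-\log z\,.
\]
The integral of the absolute value of this integrand is at most $K(1+|\log(x/z)|)$, so we may integrate against $f\in\mathcal F$. We obtain $\widehat{Vf}=(\log z+\cK)\hat f$. As $\hat1=1$, the recursion follows.
\end{proof}

\subsection{Multiple zeta values}

For a word $w$ of length $|w|$ in the letters $0,1$, the harmonic polylogarithm $I_w$ is the function on $(0,1)$ defined by $I_{0^n}=(\log z)^n/n!$ for $n\ge0$ and
\[
I_{1w}(z)=\int_0^z\frac{I_w(u)}{1-u}\,du\,,\qquad
I_{0w}(z)=\int_0^z\frac{I_w(u)}{u}\,du\,,
\]
where in the last formula $w$ contains the letter $1$. We use three standard facts~\cite{RV,Brown}.
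\begin{enumerate}
\item[(a)] $I_w$ is a polynomial in $\log z$ whose coefficients are analytic in $|z|<1$. These coefficients vanish at $0$ if $w$ contains a $1$.
\item[(b)] $I_vI_w$ is an integer combination of the $I_u$ with $|u|=|v|+|w|$.
\item[(c)] Near $z=1$, $I_w$ is a polynomial in $\log(1-z)$ whose coefficients are convergent power series in $1-z$ with coefficients in $\fZ_{|w|}$.
\end{enumerate}
Let $\mathcal R=\mathbb Q[z,(1-z)^{-1}]$. Let $\cP_k$ be the span of the functions $c\,r(z)I_w(z)$ with $r\in\mathcal R$, $|w|\le k$ and $c\in\fZ_{k-|w|}$.

\begin{lemma}\label{lem:closure}
Multiplication by $\log z$, the primitive $\int_0^z$, and the operator $\cK$ all map $\cP_k$ into $\cP_{k+1}$. If $F\in\cP_k$ has a finite limit at $z=1$, then the limit belongs to $\fZ_k$.
\end{lemma}

\begin{proof}
The claim on $\log z=I_0$ is (b). By (c), a function $F\in\cP_k$ has an expansion in the monomials $(1-z)^m\log^j(1-z)$, with $m$ bounded below and coefficients in $\fZ_k$. If $F$ has a finite limit, this limit is the constant term of the expansion.

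For the primitive, write $r=\beta/(1-z)+R'$ with $\beta\in\mathbb Q$, $R\in\mathcal R$ and $R(0)=0$. Then
\[
\int_0^zrI_w=\beta I_{1w}+RI_w-\int_0^zRI_w'\,.
\]
If $w$ is empty the last term vanishes. Otherwise $RI_w'$ is $R/z$ or $R/(1-z)$, both in $\mathcal R$, times a polylogarithm of length $|w|-1$. We conclude by induction on $|w|$.

We turn to $\cK$. The definition gives
\begin{equation}\label{eq:rules1}
\cK(zF)=z\,\cK F+\int_0^zF\,,\qquad
\cK\Big(\frac F{1-z}\Big)=\frac1{1-z}\Big(\cK F+\int_0^z\frac{F(u)}{1-u}\,du\Big),
\end{equation}
where the second identity is the first one applied to $F/(1-z)$. Hence it is enough to show that $\cK I_w\in\cP_{|w|+1}$.

With $\psi$ the digamma function, $\cK z^a=(\psi(1+a)+\gamma_E)z^a$. Expanding in $a$,
\begin{equation}\label{eq:rules2}
\cK I_{0^n}=\sum_{j=1}^n(-1)^{j+1}\zeta(j+1)\,I_{0^{n-j}}\,.
\end{equation}
The operator $\cK$ commutes with $z\partial_z$. By (a), $\cK I_w$ tends to $0$ at $z=0$ whenever $w$ contains a $1$. Moreover $z\partial_zI_{0w}=I_w$ and, by \eqref{eq:rules1},
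\[
\cK(z\partial_zI_{1w})=\cK\Big(\frac{I_w}{1-z}-I_w\Big)=\frac{z\,\cK I_w+I_{1w}}{1-z}\,.
\]
Integrating, we find
\begin{equation}\label{eq:rules3}
\cK I_{1w}=\int_0^z\frac{\cK I_w(u)}{1-u}\,du+I_{01w}+I_{11w}\,,\qquad
\cK I_{0w}=\int_0^z\frac{\cK I_w(u)}{u}\,du\,,
\end{equation}
the second formula being valid when $w$ contains a $1$. By induction on $|w|$, it follows that $\cK I_w$ is a sum of terms $cI_v$ with $c\in\fZ_{|w|+1-|v|}$, where every $v$ contains a $1$ if $w$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We have $F_1\in\cP_1$. Suppose that $F_k\in\cP_k$. Since $F_k$ is continuous at $1$, Lemma~\ref{lem:closure} gives $a_k\in\fZ_k$. Then the bracket in \eqref{eq:rec} lies in $\cP_k$, and $F_{k+1}\in\cP_{k+1}$. Thus $a_k\in\fZ_k$ for all $k$, and $b_k\in\fZ_k$ by \eqref{eq:ab}.

Expanding the powers in \eqref{eq:kac} expresses $\langle\xi^k\rangle$ as a rational combination of $a_k$ (or $b_k$) and of products $\langle\xi^j\rangle\langle Y_n^{k-j}\rangle$ with $j<k$. So $\langle\xi^k\rangle\in\fZ_k$, by induction. Equations \eqref{eq:rec}--\eqref{eq:rules3} make each step explicit. The cases $k\le3$ are worked out in Appendix~\ref{app:third}.
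\end{proof}

\section{The distribution of $s$}\label{sec:law}

\noindent
In this section we prove Theorem~\ref{thm:law}.

\subsection{Laplace transform and density}

The potential $\log|x|$ is locally in every $L^p$, has a compactly supported negative part, and tends to $+\infty$. Consequently~\cite{Simon,BHL}, $H$ has discrete spectrum, continuous eigenfunctions and a simple, strictly positive ground state. Moreover $e^{-\lambda H}$ has a bounded continuous kernel, given at every point by the Feynman--Kac formula for the Brownian bridge. By Brownian scaling, for $\lambda>0$,
\[
e^{-\lambda H}(0,0)=(4\pi\lambda)^{-\nu/2}\av{\exp\Big(-\int_0^\lambda\log|X^\lambda_t|\,dt\Big)}
=(4\pi\lambda)^{-\nu/2}\lambda^{-\lambda/2}\av{e^{-\lambda s}}.
\]
The semigroup property and Parseval's identity give
\[
e^{-\lambda H}(0,0)=\big\|e^{-\lambda H/2}(0,\cdot)\big\|_{L^2}^2=\sum_j\phi_j(0)^2e^{-\lambda\varepsilon_j}\,.
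\]
This proves \eqref{eq:laplace} for $\lambda>0$, and then for $\re\lambda>0$ by analyticity.

On a line $\re\lambda=\Lambda>0$ the series in \eqref{eq:laplace} converges absolutely and uniformly, while
\[
\big|\lambda^{(\nu+\lambda)/2}\big|=\bigO\big(|\lambda|^{(\nu+\Lambda)/2}e^{-\pi|\im\lambda|/4}\big)\,.
\]
By Fourier inversion, $s$ has the density
\begin{equation}\label{eq:inv}
\rho(x)=\frac1{2\pi i}\int_{\Lambda-i\infty}^{\Lambda+i\infty}\lambda^{(\nu+\lambda)/2}\sum_jw_je^{\lambda(x-\varepsilon_j)}\,d\lambda\,,
\end{equation}
which is analytic for $|\im x|<\pi/4$, and the sum can be integrated term by term.

For fixed real $x$, each term decays exponentially in $|\lambda|$ in the half-plane $\re\lambda\le\Lambda$ cut along the negative axis. Indeed $\re(\lambda\log\lambda)=\re\lambda\,\log|\lambda|-|\im\lambda|\,|\arg\lambda|$. Folding the contour onto the two sides of the cut gives \eqref{eq:density}.

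\subsection{The left tail}

In \eqref{eq:inv} choose $\Lambda=e^{2(\varepsilon_0-x)-1}$ and write $\lambda=\Lambda(1+iv)$. As $x\to-\infty$ we have $\sum_jw_je^{-\lambda(\varepsilon_j-\varepsilon_0)}\to w_0>0$, uniformly in $v$. Hence
\[
\rho(x)=\frac{\Lambda^{1+\nu/2}e^{-\Lambda/2}}{2\pi}\int_\R(1+iv)^{\nu/2}e^{\Lambda\Xi(v)/2}\,(w_0+o(1))\,dv\,,
\]
where $\Xi(v)=(1+iv)\log(1+iv)-iv$. We have $\Xi(v)=-v^2/2+\bigO(v^3)$ and
\[
\re\Xi(v)=-\int_0^{|v|}\arctan u\,du\le-c\min(v^2,|v|)\,.
\]
By Laplace's method the integral is asymptotic to $w_0\sqrt{4\pi/\Lambda}$. This is the first half of \eqref{eq:tails}.

\subsection{The right tail}

Write $|X|=\sqrt2\,|\mathbf b|$, with $\mathbf b$ a standard bridge in $\R^\nu$. Let $u(t)$ be the quantile function of the standard Gaussian law, and let $q=e^{-u^2/2}/\sqrt{2\pi}$. Then
\[
q'=-u\,,\qquad q''=-\frac1q\,,\qquad\int_0^1q'^2=1\,,\qquad\int_0^1\log q=-\frac12\log(2\pi e)\,.
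\]
Also $q(t)\ge c\,t(1-t)$, by concavity.

Jensen's inequality gives $e^s\le(\pi e)^{-1/2}\mathcal N(\mathbf b)$, where $\mathcal N(\mathbf b)=\int_0^1|\mathbf b|/q$ is a seminorm with finite mean. For $\mathbf h$ in the Cameron--Martin space of the bridge,
\[
\mathcal N(\mathbf h)=-\int_0^1|\mathbf h|\,q''=\int_0^1|\mathbf h|'\,q'\le\|\mathbf h'\|_{L^2}\,.
\]
Gaussian concentration~\cite{Ledoux} then gives $\PP(\mathcal N>\av{\mathcal N}+r)\le e^{-r^2/2}$ for $r>0$. Therefore $\log\PP(s>x)\le-\frac12(\sqrt{\pi e}\,e^x-K)^2$ for large $x$.

For the lower bound, add $rq$ to the first coordinate $\mathbf b_1$. The value of $s$ on the shifted path is at least
\[
\log\frac r{\sqrt{\pi e}}+\int_0^1\log\Big|1+\frac{\mathbf b_1}{rq}\Big|\,dt\,.
\]
For a standard Gaussian variable $\mathcal G$ and any $a>0$ we have $\big\|\log|1+a\mathcal G|\big\|_1\le K\sqrt a$. So the last integral is $\bigO(r^{-1/2})$ in $L^1$, and for fixed $\delta>0$ and large $r$ it exceeds $-\delta$ with probability at least $\frac12$.

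The Cameron--Martin density of the shift is $e^{-r\mathcal G-r^2/2}$, where $\mathcal G=\int q'\,d\mathbf b_1$ is standard Gaussian, and $\PP(\mathcal G\le1)>\frac34$. We conclude that
\[
\PP\Big(s>\log\frac r{\sqrt{\pi e}}-\delta\Big)\ge\frac14e^{-r-r^2/2}\,.
\]
As $\delta$ is arbitrary, the proof of Theorem~\ref{thm:law} is complete.\qed

\medskip
As an illustration, take the numerical value $\varepsilon_0\approx1.0443$ for $\nu=3$ from \cite{QR}. At distance $y$ from the mean, the logarithms of the left and right tails for excursions are then about $-2.65\,e^{2y}$ and $-2.40\,e^{2y}$. So the tails too are nearly, but not exactly, symmetric.

\section{Finite-size corrections}\label{sec:finite}

\noindent
Skorokhod's embedding extracts from a Brownian path a uniform lattice path whose size $n$ is random, with $n-N$ of order $\sqrt N$. We first show that such a change of size has a small effect on the rescaled entropy.

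\subsection{Growing a uniform path}

Let $e_n(h)$ be the average number of closing steps of height $h\geq1$ in a uniform path of $\cT_n$. Put $\epsilon=\sqrt{1-4z}$ and $x=(1-\epsilon)/(1+\epsilon)$. The decomposition of a path at a marked step \cite[Section 3.2]{CES} gives
\begin{equation}\label{eq:gf}
\sum_nT_ne_n(h)z^n=\frac{1+\epsilon}{\epsilon^2}\,x^h\quad\text{(B)}\,,\qquad
\sum_nT_ne_n(h)z^n=\frac2{1+\epsilon}\,x^h\quad\text{(E)}\,.
\end{equation}
Recall that $[z^n]\,x^j/\epsilon=\binom{2n}{n+j}$. In terms of $r_n(j)=\binom{2n}{n+j}/B_n$, we obtain
\begin{equation}\label{eq:profile}
e_n(h)=2\sum_{j\ge h}r_n(j)\quad\text{(B)}\,,\qquad
e_n(h)=\frac{(2h+1)(n+1)}{n+h+1}\,r_n(h)\quad\text{(E)}\,.
\end{equation}

For excursions, the existence of the chain in the next lemma is a theorem of Luczak and Winkler~\cite{LW}; see also \cite{CCS}. We adapt their argument so as to cover bridges too.

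\begin{lemma}\label{lem:growth}
There is a Markov chain $(\vsig^{(n)})_{n\ge0}$, with $\vsig^{(n)}$ uniform in $\cT_n$, in which $\vsig^{(n+1)}$ is obtained from $\vsig^{(n)}$ by inserting an opening step immediately followed by a closing step. The common height $\eta_n$ of these two steps satisfies $\|\log(\eta_n/\sqrt{n+1})\|_p\le K$.
\end{lemma}

\begin{proof}
Cut a path of size $n\ge1$ at its first return to zero. It consists of an opening step, an excursion of some size $A_n$ (possibly reflected, for bridges), a closing step, and an element of $\cT_{n-1-A_n}$. Given $A_n$, the two subpaths and the sign are uniform and independent.

We claim that $\PP(A_n\ge a)=U(a,n-a)$ for $0\le a\le n$, where
\[
U_{\rm B}(a,j)=\frac{j\,B_aB_j}{(a+j)B_{a+j}}\,,\qquad
U_{\rm E}(a,j)=\frac{1+U_{\rm B}(a,j)-U_{\rm B}(j,a)}2\,.
\]
Indeed $U(n,0)=0$. For $a+j=n$ and $j\ge1$, the identity $jB_aB_j-(j-1)B_{a+1}B_{j-1}=2nC_aB_{j-1}$ shows that $U(a,j)-U(a+1,j-1)$ equals $2C_aB_{j-1}/B_n$ for bridges and $C_aC_{j-1}/C_n$ for excursions. These are the values of $\PP(A_n=a)$.

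The ratio $(m+1)B_{m+1}/(mB_m)=4+2/m$ is decreasing in $m$, and $B_{a+1}/B_a<4$. Hence $U_{\rm B}$ is nondecreasing in $j$ and nonincreasing in $a$, and the same follows for $U_{\rm E}$. This says that
\[
\PP(A_{n+1}\ge a)\ge\PP(A_n\ge a)\ge\PP(A_{n+1}\ge a+1)\,,
\]
so that the quantile coupling has $A_{n+1}-A_n\in\{0,1\}$.

We now couple the sizes $n$ and $n+1$ by induction on $n$, the case $n=0$ being trivial. Keep the sign and the subpath whose size is unchanged, and apply the induction hypothesis to the other subpath. The couplings of consecutive sizes are then glued into a Markov chain.

An insertion does not alter the heights of the other steps. Thus $\PP(\eta_n=h)=e_m(h)-e_n(h)$, with $m=n+1$. By \eqref{eq:profile} this equals
\[
\frac2{m^2}\sum_{j\ge h}j^2r_m(j)\quad\text{(B)}\,,\qquad\frac{h(h+1)}{m(m+1)}\,e_m(h)\quad\text{(E)}\,.
\]
Since $r_m(j)\le e^{-j^2/2m}$, both quantities are at most $Km^{-1/2}e^{-h^2/4m}$. The bound on the norm follows.
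\end{proof}

The heights of the closing steps of $\vsig^{(n)}$ are $\eta_0,\dots,\eta_{n-1}$. Put $\varphi_i=\log(\barh_i/\sqrt n)$, so that $s_n=\frac1{2n}\sum_i\varphi_i$. Minkowski's inequality gives
\begin{equation}\label{eq:l2}
\Big\|\frac1{2n}\sum_{i=1}^{2n}\varphi_i^2\Big\|_p\le\frac1n\sum_{m=1}^n\Big(K+\frac12\log\frac nm\Big)^2\le K'\,,
\end{equation}
and in particular $\|s_n\|_p\le K$. Along the chain,
\[
(n+1)(s_{n+1}-s_n)=\log\frac{\eta_n}{\sqrt{n+1}}-\frac n2\log\Big(1+\frac1n\Big)-s_n\,.
\]
Therefore
\begin{equation}\label{eq:lip}
\|s_n-s_N\|_p\le K\,\frac{|n-N|}{\min(n,N)}\qquad(n,N\ge1)\,.
\end{equation}

\subsection{Embedding into the Brownian path}

We use two classical estimates. For bridges,
\begin{equation}\label{eq:lt}
\|\ell(x)\|_p\le K\,,\qquad\|\ell(x)-\ell(0)\|_p\le K|x|^{1/2}\,,
\end{equation}
uniformly in $x$. These bounds are standard for Brownian motion \cite[Chapter VI]{RY}, and each half of the bridge, read from its endpoint, has a bounded density with respect to Wiener measure. For excursions, $\int_0^1dt/X_t$ has moments of all orders, since by Jeulin's identity it is distributed as a multiple of $\max X$~\cite{BY}.

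Let $P^D$ be the law of the standard bridge, or excursion, $W$ of duration $D$, and let
\[
\mu=\int_0^\infty D^{-\nu/2}P^D\,dD\,.
\]
Up to constant factors, $\mu$ has the following descriptions \cite[Chapter XII]{RY}.
\begin{itemize}
\item For bridges, it is the measure obtained by stopping a Brownian motion at a time $D$, and integrating over $D$ with respect to the local time at $0$.
\item For excursions, it is It\^o's measure. Those excursions that reach $1$ consist of a three-dimensional Bessel process run until it hits $1$, followed by an independent Brownian motion run until it hits $0$.
\end{itemize}

Record the successive displacements by $\pm1$ of $W$, starting from time $0$ for bridges, and from the hitting time of $1$ for excursions. For excursions, discard the final step from $1$ to $0$. The result is a path $\vsig\in\cT_n$, for some $n\ge0$; for an excursion that does not reach $1$ we set $n=0$.

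By the strong Markov property and the symmetry of Brownian motion, the restriction of $\mu$ to $\{n\ge1\}$ is a constant multiple of $\sum_{n\ge1}4^{-n}T_nQ_n$. Here $Q_n$ is a probability measure with three independent ingredients:
\begin{itemize}
\item a uniform path $\vsig\in\cT_n$;
\item i.i.d.\ pieces $\omega_1,\dots,\omega_{2n}$, each a Brownian motion run from $0$ until it leaves $(-1,1)$, conditioned to exit at $1$. Their durations $\tau_i$ have mean $1$ and a finite exponential moment. On the time interval $J_i$ of step $i$, $W$ follows $y_{i-1}+\sigma_i\omega_i$, shifted up by $1$ for excursions;
\item the remaining part of $W$, on a set of times $J_*$: a final piece for bridges, an initial and a final piece for excursions. Its law does not depend on $n$, it stays in $[-2,2]$, and its duration $\tau_*$ has a finite exponential moment.
\end{itemize}

Fix $N$, and let $\PP$ be the measure $\mu$ conditioned on the event $\Omega=\{|D-2N|\le\sqrt N\}$. Under $\PP$, the process $X_t=\sqrt{2/D}\,W_{tD}$ has exactly the law required in Theorem~\ref{thm:finite}, and is independent of $D$. Given $n$, the path $\vsig$ is still uniform, because $\Omega$ depends only on the durations.

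Finally, given $W$, sample the chain of Lemma~\ref{lem:growth} conditioned on $\vsig^{(n)}=\vsig$. Given $n$, the chain then has its original law. In particular $\vsig^{(N)}$ is uniform in $\cT_N$. The pair $(\vsig^{(N)},X)$ is our coupling.

Write $\Delta_n=1+|n-N|/\sqrt N$. Considering separately $n\ge N/2$ and $n<N/2$, one checks that
\begin{equation}\label{eq:Delta}
\sqrt{n/N}\le\Delta_n\,,\qquad N/\min(n,N)\le4\Delta_n^2\qquad(n\ge1)\,.
\end{equation}

\begin{lemma}\label{lem:transfer}
We have $\PP(n=0)\le Ke^{-cN}$. Let $Y$ be a function of $W$, and suppose that, for some fixed $m$, the $L^{2p}(Q_n)$ norm of $Y\mathbf 1_\Omega$ is at most $\Delta_n^m$ for all $n\ge1$. Then $\|Y\mathbf 1_{n\ge1}\|_p\le K$ under $\PP$, where $K$ depends only on $p$ and $m$.
\end{lemma}

\begin{proof}
If $n=0$, then $|W|\le2$ during a time $D\ge N$, and this has exponentially small probability.

Under $Q_n$ we have $D=\tau_*+\sum_i\tau_i$. Chernoff's bound, with parameter $c/\sqrt{\max(n,N)}$, gives
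\[
Q_n(\Omega)\le K\exp\Big(-\frac{c\,|n-N|}{\sqrt{\max(n,N)}}\Big)\,.
\]
Moreover $4^{-n}T_n\le Kn^{-\nu/2}$ and $\mu(\Omega)\ge cN^{(1-\nu)/2}$. By the Cauchy--Schwarz inequality,
\[
\av{|Y|^p\mathbf 1_{n\ge1}}\le\frac K{\sqrt N}\sum_{n\ge1}\Big(\frac Nn\Big)^{\nu/2}\Delta_n^{mp}\,Q_n(\Omega)^{1/2}\,.
\]
The terms with $N/2\le n\le2N$ are at most $K\Delta_n^{mp}e^{-c\Delta_n}$, and their sum is $\bigO(\sqrt N)$. The other terms contribute $\bigO(e^{-c\sqrt N})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Let $\delta=1/\sqrt{2D}$ and
\[
\tilde s=\int_0^1\log(|X_t|+\delta)\,dt=\frac1D\int_0^D\log\big(|W_t|+\tfrac12\big)\,dt-\frac12\log\frac D2\,.
\]
We compare in turn $s$, $\tilde s$, $s_n$ and $s_N$. All norms refer to $\PP$ unless otherwise stated.

\smallskip\noindent\emph{From $s$ to $\tilde s$.}
On $\Omega$ we have $\delta=\frac12N^{-1/2}+\bigO(1/N)$. For excursions, $0\le\tilde s-s\le\delta\int_0^1dt/X_t$. For bridges,
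\[
\tilde s-s=\int_\R\ell(x)\log\Big(1+\frac\delta{|x|}\Big)\,dx\,.
\]
The region $|x|>1$ contributes at most $\delta$. In the region $|x|\le1$, replacing $\ell(x)$ by $\ell$ costs $\bigO(\delta)$ in $L^p$, by \eqref{eq:lt}. Also $\int_{-1}^1\log(1+\delta/|x|)\,dx=2\delta\log(1/\delta)+\bigO(\delta)$. In both ensembles we thus have
\begin{equation}\label{eq:step1}
\Big\|\tilde s-s-\frac{\log N}{2\sqrt N}\,\ell\Big\|_p\le\frac K{\sqrt N}\,.
\end{equation}
In particular $\tilde s$ is bounded in every $L^p$, as is $s_N$. By Lemma~\ref{lem:transfer} and the Cauchy--Schwarz inequality, the event $\{n=0\}$ gives an exponentially small contribution to $\|\tilde s-s_N\|_p$. From now on we restrict to $n\ge1$.

\smallskip\noindent\emph{From $\tilde s$ to $s_n$.}
Since $\sum_i(\varphi_i-s_n)=0$, we can write $D(\tilde s-s_n)=\Sigma_1+\Sigma_2+\Sigma_3+\Sigma_4$, with
\begin{align*}
\Sigma_1&=\sum_{i=1}^{2n}(\tau_i-1)(\varphi_i-s_n)\,,&
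\Sigma_2&=\sum_{i=1}^{2n}\int_{J_i}\log\frac{|W_t|+\frac12}{\barh_i}\,dt\,,\\
\Sigma_3&=\int_{J_*}\Big(\log\frac{|W_t|+\frac12}{\sqrt n}-s_n\Big)dt\,,&
\Sigma_4&=\frac D2\log\frac{2n}D\,.
\end{align*}
We show that each of these terms has norm $\bigO(\sqrt N)$.

Under $Q_n$, given $\vsig$, the term $\Sigma_1$ is a sum of independent centered variables. By the Marcinkiewicz--Zygmund inequality its conditional $L^{2p}$ norm is at most $K(\sum_i\varphi_i^2)^{1/2}$. So its $L^{2p}(Q_n)$ norm is at most $K\sqrt n$, by \eqref{eq:l2}. Next, $|\Sigma_3|\le\tau_*(K+\log n+|s_n|)$, and on $\Omega$ we have $|\Sigma_4|\le K\sqrt N\Delta_n^3$ by \eqref{eq:Delta}. Lemma~\ref{lem:transfer} and \eqref{eq:Delta} give the required bound for $\Sigma_1$, $\Sigma_3$ and $\Sigma_4$.

For excursions, $\barh_i-1\le W\le\barh_i+2$ on $J_i$. The integrand of $\Sigma_2$ is therefore $\bigO(1/\barh_i)=\bigO(1/W_t)$, and
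\[
|\Sigma_2|\le K\int_0^D\frac{dt}{W_t}=K\sqrt{2D}\int_0^1\frac{dt}{X_t}\,,
\]
which has norm $\bigO(\sqrt N)$.

For bridges, let $\chi_i=1$ for an opening step and $\chi_i=-1$ for a closing step. If $\barh_i\ge2$, then $|W|+\frac12=\barh_i+\chi_i(\omega_i-\frac12)$ on $J_i$. Hence, on $J_i$,
\[
\log\frac{|W|+\frac12}{\barh_i}=\frac{\chi_i(\omega_i-\frac12)}{\barh_i}+\bigO\Big(\frac1{1+W^2}\Big)\,.
\]
The same holds if $\barh_i=1$, since all the terms are then bounded. The total error is at most a constant times
\[
\int_0^D\frac{dt}{1+W_t^2}=D\int_\R\frac{\ell(x)\,dx}{1+Dx^2/2}\,,
\]
which has norm $\bigO(\sqrt N)$ by \eqref{eq:lt}. The main term is $\sum_i\chi_i\theta_i/\barh_i$, where the variables $\theta_i=\int_0^{\tau_i}(\omega_i-\frac12)\,dt$ are i.i.d.\ under $Q_n$, have all moments, and are independent of $\vsig$. Opening and closing steps are equally numerous at each height, so $\sum_i\chi_i/\barh_i=0$, and we may center the $\theta_i$. Since $\barh_i\geq1$, the $L^{2p}(Q_n)$ norm of the sum is at most $K\sqrt n$, and Lemma~\ref{lem:transfer} applies again.

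As $D\ge N$, we have proved that $\|(\tilde s-s_n)\mathbf 1_{n\ge1}\|_p\le K/\sqrt N$.

\smallskip\noindent\emph{From $s_n$ to $s_N$.}
Given $n$, Equations~\eqref{eq:lip} and~\eqref{eq:Delta} bound the $L^p$ norm of $s_n-s_N$ by $K\Delta_n^3/\sqrt N$. Lemma~\ref{lem:transfer}, with $Y=\Delta_n^3$, gives $\|(s_n-s_N)\mathbf 1_{n\ge1}\|_p\le K/\sqrt N$.

\smallskip
Combining these estimates with \eqref{eq:step1} and multiplying by $N$ proves \eqref{eq:main}.
\end{proof}

\subsection{The average entropy and the lower bound}

\begin{proof}[Proof of \eqref{eq:meanR}]
We carry the singularity analysis of \cite[Section 3.2.1]{CES} one order further. By \eqref{eq:gf}, the series $M(z)=\sum_NT_N\av{S_N}z^N$ equals $\sum_hx^h\log h$ times $(1+\epsilon)/\epsilon^2$ for bridges, and times $2/(1+\epsilon)$ for excursions. It is analytic outside $[\frac14,\infty)$, where $|x|<1$.

Write $x=e^{-t}$, so that $t=2\epsilon+\bigO(\epsilon^3)$. As $t\to0$ in a sector $|\arg t|\le\frac\pi2-c$, we have \cite[Theorem VI.7]{FS}
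\[
\sum_{h\ge1}e^{-ht}\log h=-\frac{\log t+\gamma_E}t+\frac12\log(2\pi)+\bigO(t)\,.
\]
Consequently
\begin{align*}
M_{\rm B}(z)&=-\frac{\log(2\epsilon)+\gamma_E}{2\epsilon^3}+\frac{\log\pi-\gamma_E-\log\epsilon}{2\epsilon^2}+\bigO\big(|\epsilon^{-1}\log\epsilon|\big)\,,\\
M_{\rm E}(z)&=-\frac{\log(2\epsilon)+\gamma_E}{\epsilon}+\log\epsilon+\text{const}+\bigO\big(|\epsilon\log\epsilon|\big)\,.
\end{align*}
We apply the transfer theorems \cite[Chapter VI]{FS}. We have $[z^N]\log\epsilon=-4^N/(2N)$ and, for $\beta>0$,
\[
[z^N]\,\frac{a-\log\epsilon}{\epsilon^{2\beta}}=\frac{4^NN^{\beta-1}}{\Gamma(\beta)}\Big(a+\frac{\log N-\psi(\beta)}2+\bigO\Big(\frac{\log N}N\Big)\Big)\,.
\]
Dividing by $T_N=4^N\pi^{-1/2}N^{-\nu/2}(1+\bigO(1/N))$ gives
\begin{align*}
\av{S_N}_{\rm B}&=\tfrac12N\log N-\tfrac{\gamma_E+2}2N+\tfrac14\sqrt{\pi N}\,(\log N+2\log\pi-\gamma_E)+\bigO(\log N)\,,\\
\av{S_N}_{\rm E}&=\tfrac12N\log N-\tfrac{\gamma_E}2N-\tfrac12\sqrt{\pi N}+\bigO(\log N)\,.
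\end{align*}
The coefficients of $N$ are the values of $\av s$ (see Appendix~\ref{app:third}). For bridges,
\[
\av\ell=\int_0^1\frac{dt}{\sqrt{4\pi t(1-t)}}=\frac{\sqrt\pi}2\,.
\]
This proves \eqref{eq:meanR}, and with it Theorem~\ref{thm:finite}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The upper bounds on $\mathcal W_p$ come from \eqref{eq:main}, and the lower bounds from $\mathcal W_p\ge|\av{s_N}-\av s|$. For bridges and $p=1$ the two bounds agree up to $\bigO(N^{-1/2})$, because $\ell\ge0$. For the moments, expand the $k$-th power of $s_N=s+\frac{\log N}{2\sqrt N}\ell+R_N/N$ and use H\"older's inequality.
\end{proof}

\appendix

\section{The first three moments}\label{app:third}

We write $\zeta_j=\zeta(j)$ and $y=1-z$, and we run the recursion \eqref{eq:rec}.

\subsection{The numbers $a_1$, $a_2$, $a_3$}

We have $a_1=0$, so the first bracket in \eqref{eq:rec} is $-z^2\log z/y=(1+z-1/y)\log z$. Equations~\eqref{eq:rules1} and~\eqref{eq:rules2} give
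\[
\cK\log z=\zeta_2\,,\qquad\cK(z\log z)=z(\zeta_2+\log z-1)\,,\qquad\cK\Big(\frac{\log z}y\Big)=\frac{\Li_2(y)}y\,.
\]
Thus
\[
F_2=-\frac{z^2\log^2z}y+(1+z)\zeta_2+z\log z-z-\frac{\Li_2(y)}y\,,\qquad a_2=2\zeta_2-2\,.
\]
For a series $f=\sum_nc_ny^n$, set $\mathcal S[f]=\sum_{n\ge2}c_n/(n-1)$. The second bracket in \eqref{eq:rec} is $(a_2-z^2F_2)/y-a_2$. Applying $\cK$ and evaluating at $z=1$, we get $a_3=\mathcal S[z^2F_2]$.

The required sums are elementary. For $\log^2z$ one uses $\log^2z=\sum_{n\ge2}\frac2n\big(1+\dots+\frac1{n-1}\big)y^n$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
f&\mathcal S[f/y]&\mathcal S[f]&\mathcal S[yf]&\mathcal S[y^2f]&\mathcal S[y^3f]\\\hline
\log^2z&\zeta_2+\frac32&2\zeta_2&2\zeta_3&2&\frac74\\
\log z&&-1&-\zeta_2&-1&-\frac34\\
\Li_2(y)&1-\frac12\zeta_2&2-\zeta_2&\zeta_3&&
\end{array}
\]
Expanding the powers of $z=1-y$, the five terms of $z^2F_2$ contribute respectively
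\[
-12\zeta_3+7\zeta_2+\tfrac{19}4\,,\qquad\tfrac72\zeta_2\,,\qquad3\zeta_2-\tfrac{13}4\,,\qquad-\tfrac52\,,\qquad-\zeta_3-\tfrac32\zeta_2+3\,.
\]
Their sum is
\[
a_3=2+12\zeta_2-13\zeta_3\,.
\]
By \eqref{eq:ab}, $b_1=0$, $b_2=2a_2$ and $b_3=2a_3$.

\subsection{The moments}

For $k=1,2$, Equations~\eqref{eq:cumY} and~\eqref{eq:kac} give
\[
\av\xi_{\rm E}=0\,,\quad\operatorname{Var}_{\rm E}(s)=\tfrac54\zeta_2-2\,,\qquad
\av\xi_{\rm B}=-1\,,\quad\operatorname{Var}_{\rm B}(s)=\tfrac13-\tfrac1{12}\zeta_2\,,
\]
which are the values found in \cite{CES}. Let $\mu_3$ be the third centered moment of $s$. Recall that a variable with cumulants $\kappa_j$ has third moment $\kappa_3+3\kappa_1\kappa_2+\kappa_1^3$.

For excursions, the first three cumulants of $\xi+Y_2$ are
\[
\tfrac43\,,\qquad2\zeta_2-\tfrac{28}9\,,\qquad\mu_3-\tfrac74\zeta_3+\tfrac{56}{27}\,.
\]
So \eqref{eq:kac} reads $\mu_3-\frac74\zeta_3+8\zeta_2-8=a_3/2$, and
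\[
\mu_3=9-2\zeta_2-\tfrac{19}4\zeta_3\,.
\]

For bridges, the first three cumulants of $\xi+Y_3$ are
\[
\tfrac8{15}\,,\qquad\tfrac23\zeta_2-\tfrac{184}{225}\,,\qquad\mu_3-\tfrac74\zeta_3+\tfrac{7054}{3375}\,.
\]
So \eqref{eq:kac} reads $\mu_3-\frac74\zeta_3+\frac{16}{15}\zeta_2+\frac{14}{15}=a_3/10$, and
\[
\mu_3=\tfrac9{20}\zeta_3+\tfrac2{15}\zeta_2-\tfrac{11}{15}\,.
\]
These are the values stated in Theorem~\ref{thm:moments}.

\end{document}
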